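\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}
\newtheorem{quest}[equation]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CFKbar}{\overline{\mathit{CFK}}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\HFLhat}{\widehat{\mathit{HFL}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\GL}{GL}

\title{Local Systems in Knot Floer Homology}
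\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every local system over $\ff_2$ occurs in the knot Floer complex of some knot in $S^3$. In particular, there are knots whose complex has no basis which is both horizontally and vertically simplified, and whose exterior is not of loop type. We determine exactly which rectangles with local systems occur as summands modulo $UV$, and we show that every closed curve which can be stretched is realized, with any local system, after stretching. The proof works by building knots whose Floer complexes contain the torsion summands of a prescribed geometric complex.
\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec:1}

Knot Floer homology \cite{OSknots}, \cite{Ras} assigns to a knot $K \subset S^3$ a bigraded chain complex $\CFK(K)$ over $\ff[U,V]$, where $\ff = \ff_2$. Many applications use only its reduction modulo $UV$, whose differential consists of horizontal arrows (powers of $U$) and vertical arrows (powers of $V$). Lipshitz, Ozsv\'ath, and Thurston showed that this reduction determines the bordered Floer invariant of the knot exterior \cite[Chapter 11]{LOT}. Their formula involves one basis in which the horizontal arrows are as simple as possible, and a second basis which does the same for the vertical arrows. This raised the question of whether a single basis can always serve both purposes.

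The question has a geometric form. Hanselman, Rasmussen, and Watson interpreted the bordered invariant of a manifold with torus boundary as a collection of immersed curves, each decorated with a local system \cite{HRW1}, \cite{HRW2}; see \cite{KWZ} and \cite{Han} for the case of knots. A simultaneously simplified basis exists precisely when the local systems can be absorbed by allowing curves to be traversed several times. Manifolds with this property are said to be of loop type \cite{HW}. Petkova proved that thin knots admit such bases \cite{Pet}, and the summand of $\CFK(K)$ which carries concordance information never needs a local system \cite{DHST}. In the other direction, Popovi\'c gave an abstract complex which has the formal properties of a knot Floer complex but no simultaneously simplified basis \cite{Pop}. As far as we are aware, it has remained open whether this can happen for an actual knot, and whether every manifold with torus boundary is of loop type.

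In this paper we show that both questions are settled by knots in $S^3$, and that in fact all local systems occur.

Our main tool is the notion of a geometric complex, which Dai used in \cite{Dai} to compute the connected Floer homology of sums of Seifert fibered spaces. (See also \cite{DM}, \cite{DS}, and N\'emethi's lattice homology \cite{Nem}.) A geometric complex is a finite cell complex together with weights on its cells. The cell complex prescribes the shape of the differential, while the weights prescribe the coefficients. In \cite{Dai}, one starts with a manifold and looks for a small geometric complex modeling a summand of its Floer homology. Here we go the other way: we start with a geometric complex having two weight functions, and build a knot from its cells. Since any matrix can be written into the attaching maps of a 2-complex, this produces arbitrary local systems.

\subsection{Statement of Results}\label{sec:1.1}
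Write $\cR = \ff[U,V]$ and $\Rbar = \cR/(UV)$. For an $\cR$-complex $C$, we write $\overline{C}$ for $C/(UV)C$. We always take $\CFK(K)$ to be reduced, meaning that its differential vanishes modulo $(U,V)$. Summands are considered up to an overall grading shift.

A \emph{loop} $\gamma$ is a cyclic graph with $2k$ directed edges, alternately called horizontal and vertical, each labeled by a positive integer called its length. Mark one edge, and let $T \in \GL_r(\ff)$. We form an $\Rbar$-complex $E(\gamma, T)$ by placing a copy of $\Rbar^r$ at each vertex. A horizontal edge of length $a$ contributes $U^a \cdot \mathrm{id}$ to the differential and a vertical edge of length $b$ contributes $V^b \cdot \mathrm{id}$, except that on the marked edge we use $T$ in place of the identity. We call $T$ the \emph{local system}. These complexes are the closed components of the immersed curve picture.

The simplest loop is the \emph{rectangle} $\rho(a,b)$, which corresponds to a figure-eight curve. The complex $E(\rho(a,b), T)$ has generators $z_j, p_j, q_j, y_j$ for $1 \leq j \leq r$, with
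\begin{equation}\label{eq:rect}
\partial z_j = U^a p_j + V^b \sum_i T_{ij}\, q_i, \qquad \partial p_j = V^b y_j, \qquad \partial q_j = U^a y_j.
\end{equation}
Our first theorem decides exactly when this occurs.

\begin{thm}\label{thm:1.1}
Let $a, b \geq 1$ and $T \in \GL_r(\ff)$. There is a knot $K \subset S^3$ for which $E(\rho(a,b), T)$ is a direct summand of $\CFKbar(K)$ if and only if either $\min(a,b) \geq 2$ or $T$ is the identity.
\end{thm}

\begin{cor}\label{cor:1.2}
Every local system over $\ff$ occurs on a closed component of the immersed curve invariant of a knot in $S^3$. Moreover, there is a knot $K \subset S^3$ such that $\CFKbar(K)$ has no homogeneous basis which is both horizontally and vertically simplified, and such that the exterior of $K$ is not of loop type.
\end{cor}

We can also treat loops of general shape, provided that their edges are long. Let $\ell\gamma$ be the loop obtained from $\gamma$ by multiplying all lengths by $\ell$. Travel once around $\gamma$, and give each edge the sign $+1$ or $-1$ according to whether it is traversed forwards or backwards. We say that $\gamma$ is \emph{balanced} if the sum of the signs, the signed sum of the horizontal lengths, and the signed sum of the vertical lengths are all zero. For $\ell > 1$, this is exactly the condition for the complexes of $\gamma$ and $\ell\gamma$ both to admit a bigrading.

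\begin{thm}\label{thm:1.3}
Let $\gamma$ be a balanced loop with $2k$ edges, let $T \in \GL_r(\ff)$, and let $\ell \geq k + 2$. Then $E(\ell\gamma, T)$ is a direct summand of $\CFKbar(K)$ for some knot $K \subset S^3$.
\end{thm}

Both existence statements come from the following realization theorem. The terms in it are defined in Sections~\ref{sec:2.1} and \ref{sec:3.1}. For now, we note that each $E(\gamma, T)$ is torsion, and that every weighted cell complex of dimension at most two is sparse.

\begin{thm}\label{thm:1.4}
Let $X$ be a sparse weighted cell complex, with geometric complex $C(X)$. Then every torsion summand of $\overline{C(X)}$ is a direct summand of $\CFKbar(K)$ for some knot $K \subset S^3$.
\end{thm}

The proof has two steps. First, we build a link $K_0 \cup L$, in which $K_0$ is an unknot and $L$ has a component for each vertex of a triangulation of $X$. Two such components are clasped many times whenever the corresponding vertices do not span an edge. The Thurston norm then forces a certain Alexander-graded piece of the link Floer complex to be assembled from the simplices of $X$. This piece is the complex of $K_0$ in a large surgery on $L$. Second, we cancel the surgery with $0$-framed meridians, after twisting $K_0$ many times around each meridian. This returns us to $S^3$, and the twisting makes the new differentials too long to disturb a torsion summand.

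The resulting knots are very large, and we compute only one summand of their Floer complexes. Our method also says nothing about unbalanced loops, and it does not treat all balanced loops with short edges. We thus ask:

\begin{quest}\label{q:1.5}
Let $\gamma$ be a loop whose complex admits a bigrading and whose edges all have length at least two. Is $E(\gamma, T)$ a summand of $\CFKbar(K)$ for some knot in $S^3$, for every $T$?
\end{quest}

\medskip
\noindent {\bf Organization of the paper.} Section~\ref{sec:2} collects the facts we need about link Floer homology and the link surgery formula. In Section~\ref{sec:3}, we define geometric complexes with two weights and construct the relevant examples. Sections~\ref{sec:4} and \ref{sec:5} carry out the two steps described above. The results of this section are then deduced in Section~\ref{sec:6}.


\section{Background}\label{sec:2}

\subsection{Bigraded Complexes}\label{sec:2.1}
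All of our complexes carry a bigrading $(\gr_w, \gr_z)$, in which $U$, $V$, and $\partial$ have degrees $(-2,0)$, $(0,-2)$, and $(-1,-1)$. We write $D(\cR)$ for the derived category of bigraded $\cR$-complexes. Since $\cR$ is a graded polynomial ring, an $\cR$-complex $C$ with finitely generated homology is isomorphic in $D(\cR)$ to a reduced, finitely generated, free complex, called its \emph{minimal model}. Morphisms in $D(\cR)$ out of a finitely generated free complex are the same as homotopy classes of chain maps.

The generators of the minimal model are a basis for the homology of the tensor product of $C$ with the Koszul complex of $(U,V)$. The latter has generators in bidegrees $(0,0)$, $(-1,1)$, $(1,-1)$, and $(0,0)$. Hence if $H_*(C)$ is supported in $\gr_w \leq t$, then the whole minimal model is supported in $\gr_w \leq t+1$. The same holds for $\gr_z$.

Let $E$ and $E'$ be finitely generated free $\Rbar$-complexes. We call $E$ a \emph{summand} of $E'$ if (after a grading shift) there are chain maps $E \to E' \to E$ whose composition is homotopic to the identity. If both complexes are reduced, then the composition is an isomorphism, and $E$ is a direct summand in the usual sense.

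\begin{defn}\label{defn:2.1}
A reduced, finitely generated, free $\Rbar$-complex $E$ is \emph{torsion} if $U^{-1}E$ and $V^{-1}E$ are both acyclic.
\end{defn}

Each vertex of a loop meets one horizontal and one vertical edge, so $E(\gamma, T)$ is torsion. The dual of a torsion complex is also torsion. We will use torsion complexes through the following lemma.

\begin{lem}\label{lem:2.2}
Let $E$ be torsion. There is an integer $R$ with the following property. Let $C$ be an $\cR$-complex with finitely generated homology, and suppose $H_*(C)$ is supported in $\gr_w \leq -R$ or is supported in $\gr_z \leq -R$. Then every grading-preserving morphism $C \to E$ in $D(\cR)$ is zero.
\end{lem}
\begin{proof}
By symmetry, it suffices to consider $\gr_w$. Note that $UE$ embeds in $U^{-1}E$, so that $U$ acts injectively on $UE$. Choose a contraction $h$ of $U^{-1}E$. For some $m \geq 1$, the map $U^m h$ takes the image of $E$ into $UE$. It then defines a null-homotopy of $U^m \colon E \to E$.

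Replace $C$ by its minimal model, and let $f \colon C \to E$ be a chain map. For $R$ large, every element of $E$ with $\gr_w \leq -R + 1$ lies in $U^{m+1}E$. Hence $f = U^m g$ for a unique map $g \colon C \to UE$. By uniqueness, $g$ is an $\cR$-linear chain map. Thus $f$ is null-homotopic.
\end{proof}

\subsection{Link Floer Homology}\label{sec:2.2}
We recall the relevant parts of \cite{OSlinks}; see also \cite[Section 3]{BG}. Let $K \cup J$ be an oriented link in $S^3$, with a distinguished component $K$ and further components $J_i$. The complex $\CFL(K \cup J)$ is free over the polynomial ring with variables $U, V$ for $K$ and $U_i, V_i$ for each $J_i$. We use a reduced model, so that the generators form a basis for $\HFLhat(K \cup J)$. Let
\[
\lambda_i = \lk\big(J_i, (K \cup J) \setminus J_i\big).
\]
The symmetrized Alexander grading $A_i$ takes values in $\ZZ + \lambda_i/2$. It is lowered by $U_i$, raised by $V_i$, and preserved by all other variables.

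Each orientation $o$ of the link determines a Maslov grading $\gr_o$. On each component, the first variable has degree $-2$ and the second has degree zero if $o$ agrees with the given orientation, and the reverse holds otherwise. We normalize $\gr_o$ so that when the variables of degree zero are set equal to one, the top class in homology has degree zero. If $o'$ is obtained from $o$ by reversing $J_i$, then
\begin{equation}\label{eq:reverse}
\gr_o - \gr_{o'} = 2A_i - \lambda_i,
\end{equation}
where $A_i$ and $\lambda_i$ are computed using $o$ \cite[Section 8]{OSlinks}. We let $\bar{o}$ denote $o$ with $K$ reversed. When $o$ is the given orientation, we set $(\gr_w, \gr_z) = (\gr_o, \gr_{\bar{o}})$.

Let $G$ be the complex obtained from $\CFL(K \cup J)$ by setting every $V_i = 1$. It has a \emph{monomial basis} over $\ff$, consisting of the generators multiplied by monomials in $U$, $V$, and the $U_i$. Given $s = (s_i)$ with $s_i \in \ZZ + \lambda_i/2$, let $F_i \subset G$ be the subcomplex spanned by the basis elements with $A_i \leq s_i$. We define
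\[
\fA(K \cup J, s) = \bigcap_i F_i.
\]
Equivalently, this is the part of $\CFL(K \cup J)$ on which $A_i = s_i$ for all $i$. We view it as a complex of free $\cR$-modules. Its homology is finitely generated, since each $U_iV_i$ is homotopic to $UV$.

If we ignore the filtration $A_j$, then $G$ is filtered homotopy equivalent to the corresponding complex for the link with $J_j$ deleted \cite[Proposition 7.1]{OSlinks}. This equivalence preserves the bigrading, as well as the quantities $A_i - \lambda_i/2$ for $i \neq j$. Dropping the condition $A_j \leq s_j$ thus defines a \emph{forgetting map} $\phi_j^+$ from $\fA(K \cup J, s)$ to a complex of the same kind for the sublink. Doing this after reversing $J_j$ defines a second forgetting map $\phi_j^-$. The map $\phi_j^+$ preserves $\gr_o$ whenever $o$ agrees with the given orientation on $J_j$, and $\phi_j^-$ preserves $\gr_o$ whenever it does not. If $|A_j| \leq g$ on all generators, then $\phi_j^{\pm}$ is a quasi-isomorphism for $\pm s_j \geq g$.

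We need three further results.
\begin{enumerate}
\item \emph{Connected sums and mirrors.} Taking the connected sum of two links along their distinguished components corresponds to taking the tensor product over $\cR$ \cite[Section 11]{OSlinks}, \cite{Zem1}. Mirroring a knot dualizes its complex \cite{OSknots}.
\item \emph{The Thurston norm} \cite[Theorem 1.1]{OSnorm}. Suppose the link has no split unknotted components. Let $\Sigma$ be an oriented surface with boundary $J_i \cup J_j$, and let $\Sigma^\circ$ be the result of puncturing $\Sigma$ where it meets the other components. If $\Sigma^\circ$ is connected and $\chi(\Sigma^\circ) \leq 0$, then every generator satisfies
\begin{equation}\label{eq:norm}
2(A_i + A_j) \leq 2 - \chi(\Sigma^\circ).
\end{equation}
\item \emph{The skein sequence} \cite{OSknots}, \cite[Chapter 9]{OSS}. For an oriented skein triple, there is an exact sequence
\begin{equation}\label{eq:skein}
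\cdots \to \HFLhat_d(L_+) \to \HFLhat_d(L_-) \to (\HFLhat(L_0) \otimes W)_{d-1} \to \HFLhat_{d-1}(L_+) \to \cdots.
\end{equation}
Here $d$ is the Maslov grading, and $W$ is a finite-dimensional graded vector space depending only on the numbers of components.
\end{enumerate}

\subsection{The Link Surgery Formula}\label{sec:2.3}
Now let $\Lambda$ be the linking matrix of an integral framing on $J$. Assume that surgery on $J$ yields $S^3$, and let $K'$ be the image of $K$ in the surgered manifold. We use the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, in the form due to Zemke in which the component $K$ is left unsurgered.

It will be convenient to index the terms of the formula by the centers of the cells in a cubical lattice. Fix any $s$ as above. For a vector $\xi = (\xi_i)$ with entries in $\frac{1}{2}\ZZ$, let $J_\xi$ be the sublink formed by those $J_i$ for which $\xi_i \in \ZZ$. Set
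\[
\fA_\xi = \fA(K \cup J_\xi, \, s + \Lambda \xi),
\]
where we keep only the coordinates of $s + \Lambda\xi$ which correspond to components of $J_\xi$.

\begin{thm}[{\cite{MO}, \cite[Section 1.4]{Zem2}}]\label{thm:2.6}
In $D(\cR)$, the complex $\CFK(K')$ is isomorphic to a complex $\XX = \prod_\xi \fA_\xi$ with the following properties.
\begin{enumerate}
\item The differential has a component $\fA_\xi \to \fA_{\xi'}$ only if $\xi'$ is obtained from $\xi$ by changing some of its integer entries by $\pm \frac{1}{2}$. For $\xi' = \xi$, this is the differential of $\fA_\xi$.
\item If only the entry $\xi_j$ is changed, then the component is $\phi_j^+$ when $\xi_j$ decreases and $\phi_j^-$ when $\xi_j$ increases.
\item On each $\fA_\xi$, the bigrading of $\XX$ is a shift of the usual one.
\end{enumerate}
\end{thm}

Here the product is taken separately in each bidegree, and each factor is identified with $\fA_\xi$ up to homotopy equivalence. We will not need to know anything about the components which change more than one entry.


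\section{Geometric Complexes}\label{sec:3}

In this section, we adapt the geometric complexes of \cite[Section 3.1]{Dai} to two variables. We then exhibit loops with local systems as summands of such complexes.

\subsection{Weighted Cell Complexes}\label{sec:3.1}
A \emph{weighted cell complex} is a finite CW complex $X$ together with two functions $\alpha$ and $\beta$ from the cells of $X$ to $\ZZ_{\geq 0}$. We require that for all $i$ and $j$, the cells with $\alpha \geq i$ and $\beta \geq j$ form a subcomplex $X_{i,j}$. We call $(\alpha(e), \beta(e))$ the \emph{weight} of the cell $e$.

\begin{defn}\label{defn:3.1}
The \emph{geometric complex} $C(X)$ is the free $\cR$-module on the cells of $X$. A cell $e$ has bidegree $(2\alpha(e) + \dim e, \, 2\beta(e) + \dim e)$, and
\[
\partial e = \sum_{e'} [e : e'] \, U^{\alpha(e') - \alpha(e)} V^{\beta(e') - \beta(e)} e',
\]
where $[e : e']$ is the cellular incidence number modulo two. We say that $X$ is \emph{sparse} if any two distinct values of $\alpha$ differ by at least $\frac{1}{2}\dim X$, and likewise for $\beta$.
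\end{defn}

Note that $C(X)$ is the direct sum, over all $(i,j) \in \ZZ^2$, of the cellular chain complexes of the $X_{i,j}$. This allows us to change the cell structure. Recall that a simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex.

\begin{lem}\label{lem:3.2}
Let $X$ be a sparse weighted cell complex. Then $C(X)$ is homotopy equivalent to $C(X')$ for a sparse weighted flag simplicial complex $X'$, in which the value of $\alpha$ or $\beta$ on a simplex is the minimum of its values on the vertices.
\end{lem}
\begin{proof}
We first build a simplicial model $Y$ for $X$ one cell at a time, as in \cite[Theorem 2C.5]{Hat}. When we reach a cell of weight $(i,j)$, we replace its attaching map by a simplicial map into $Y_{i,j}$, attach the simplicial mapping cone, and give the new simplices weight $(i,j)$. This does not increase the dimension or introduce new weights. It also produces a cellular map $X \to Y$ which restricts to a homotopy equivalence $X_{i,j} \to Y_{i,j}$ for all $(i,j)$. The induced map $C(X) \to C(Y)$ is a quasi-isomorphism, and hence a homotopy equivalence.

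Now let $X'$ be the barycentric subdivision of $Y$, which is flag. Give each simplex the weight of the open simplex of $Y$ containing its interior. The subspaces $Y_{i,j}$ are unchanged, and the weights are minima over vertices.
\end{proof}

\begin{examp}\label{examp:3.3}
Let $a, b \geq 2$ and $T \in \GL_r(\ff)$. Start with vertices $\ast, y_1, \ldots, y_r$, and join $\ast$ to each $y_j$ by three edges $p_j$, $q_j$, and $x_j$. For each $j$, attach a 2-cell $z_j$ along the closed path
\[
(p_j x_j^{-1}) \prod_{i \,:\, T_{ij} = 1} (q_i x_i^{-1}).
\]
We give all vertices weight $(a,b)$. We give $p_j$, $q_j$, $x_j$, and $z_j$ the weights $(a,0)$, $(0,b)$, $(1,1)$, and $(0,0)$, respectively. This defines a two-dimensional weighted cell complex $X$. After replacing $y_j + \ast$ by $y_j$, the differential on $C(X)$ becomes
\begin{gather*}
\partial z_j = U^a p_j + V^b \sum_i T_{ij}\, q_i + UV \Big( x_j + \sum_i T_{ij}\, x_i \Big), \\
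\partial p_j = V^b y_j, \qquad \partial q_j = U^a y_j, \qquad \partial x_j = U^{a-1}V^{b-1} y_j.
\end{gather*}
Every arrow into or out of $x_j$ is divisible by $UV$. Comparing with \eqref{eq:rect}, we see that $E(\rho(a,b), T)$ is a summand of $\overline{C(X)}$.

If $T$ is the identity, we may omit the $x_j$ and attach $z_j$ along $p_j q_j^{-1}$. This works for all $a, b \geq 1$.
\end{examp}

\subsection{Balanced Loops}\label{sec:3.2}
In Example~\ref{examp:3.3}, the cells $x_j$ are needed to make the attaching maps exist, but they split off modulo $UV$. The same device works for any balanced loop.

\begin{lem}\label{lem:3.4}
Let $\gamma$ be a balanced loop with $2k$ edges, and let $\ell \geq k+2$. For any $T$, there is a sparse weighted cell complex $X$ such that $E(\ell\gamma, T)$ is a summand of $\overline{C(X)}$.
\end{lem}
\begin{proof}
Since $\gamma$ is balanced, we may assign integers $h(g)$, $\alpha(g)$, and $\beta(g)$ to the generators $g$ of $E(\ell\gamma, T)$ so that the following holds. Every arrow lowers $h$ by one. A horizontal arrow raises $\alpha$ by its length and preserves $\beta$, while a vertical arrow raises $\beta$ by its length and preserves $\alpha$. We normalize so that $1 \leq h \leq k+1$, and so that $\alpha$ and $\beta$ are non-negative multiples of $\ell$.

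Let $t = \lfloor \ell/2 \rfloor$. The complex $X$ will have one \emph{main} cell $e_g$ for each generator, of dimension $h(g)$ and weight $(\alpha(g), \beta(g))$. All other cells will be \emph{auxiliary}, with both weights congruent to $t$ modulo $\ell$. We begin with an auxiliary vertex $\ast$ whose weights exceed those of all generators, and proceed in stages $h = 1, \ldots, k+1$.

At stage $h$, we do the following for each $g$ with $h(g) = h$. Let $Z_g$ be the subcomplex formed by those cells from earlier stages which have $\alpha > \alpha(g)$ and $\beta > \beta(g)$. Attach the cone $CZ_g$, giving the new cells weight $(\alpha(g) + t, \beta(g) + t)$. We claim that if $p$ appears in $\partial g$, then the attaching map of $e_p$ has image in $Z_g$. Granting this, $CZ_g \cup e_p$ is homotopy equivalent to $S^{h-1}$. We attach $e_g$ along the sum of these based spheres over all $p$ appearing in $\partial g$, or along the constant map if $\partial g = 0$. Both steps respect the weights.

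To prove the claim, suppose that the arrow from $g$ to $p$ is horizontal; the other case is symmetric. Then $\alpha(p) > \alpha(g)$ and $\beta(p) = \beta(g)$. By construction, $e_p$ is attached to the union of $CZ_p$ and the cells $e_{p'}$ with $p'$ appearing in $\partial p$. The cone $CZ_p$ lies in $Z_g$. Since the horizontal edge at $p$ is incoming, any arrow from $p$ to $p'$ is vertical. Hence $\alpha(p') > \alpha(g)$ and $\beta(p') > \beta(g)$, so $e_{p'}$ also lies in $Z_g$.

After stage $h$ the complex has dimension at most $h$, so $\dim X \leq k+1$. Distinct weight values differ by at least $t \geq (k+1)/2$, so $X$ is sparse. A main cell and an auxiliary cell differ in both weights, so any arrow between them is divisible by $UV$. The same is true of any arrow from $e_g$ to a cell of $Z_g$. Thus the main cells span a summand of $\overline{C(X)}$ isomorphic to $E(\ell\gamma, T)$.
\end{proof}


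\section{Links from Simplicial Complexes}\label{sec:4}

In this section we find the dual of a geometric complex inside the Floer complex of a link.

\begin{prop}\label{prop:4.1}
Let $X$ be a sparse weighted cell complex. There is a link $K \cup L$, a vector $s$, and a finitely generated free $\cR$-complex $C$ quasi-isomorphic to $\fA(K \cup L, s)$, such that $\overline{C(X)^*}$ is a direct summand of $\overline{C}$.
\end{prop}

\subsection{Construction of the Link}\label{sec:4.1}
We may assume that $X$ is a flag simplicial complex as in Lemma~\ref{lem:3.2}. Let $M$ be the largest value taken by $\alpha$ or $\beta$, and set
\[
\mu = M + \dim X + 1, \qquad c = 2\mu + 2.
\]
We call the vertices of $X$ \emph{inner vertices}, and we introduce \emph{outer vertices} $u_1, \ldots, u_\mu$ and $v_1, \ldots, v_\mu$. Define a graph $\Gamma$ on the inner and outer vertices by the following rules:
\begin{enumerate}
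\item Two inner vertices are joined in $\Gamma$ if they are \emph{not} joined in $X$.
\item An inner vertex $x$ is joined to $u_k$ if $k > \alpha(x)$, and to $v_k$ if $k > \beta(x)$.
\item No two outer vertices are joined.
\end{enumerate}
A set of vertices is \emph{independent} if it contains no edge of $\Gamma$. Since $X$ is flag, the independent sets of inner vertices are the simplices of $X$, together with the empty set.

Let $K$ be an unknot. The link $L$ has one component $L_i$ for each vertex $i$ of $\Gamma$. Initially, we take $L_i$ to be a meridian of $K$ with linking number $+1$ if $i = u_k$, a meridian with linking number $-1$ if $i = v_k$, and a split unknot if $i$ is inner. These components bound disjoint oriented disks $D_i$.

For each edge $ij$ of $\Gamma$, push out thin fingers from $D_i$ and $D_j$ so that they face each other in a small ball, where they lie in a common plane and have the same normal direction. We keep all fingers disjoint from one another, from the other disks, and from $K$. In the ball, $L_i$ and $L_j$ run in opposite directions. Twist these two strands around each other so as to create $2c$ positive crossings. This completes the definition of $L$. (For planar graphs, links of this kind are called chainmail links; see \cite{Agol}. We make no planarity assumption.)

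Finally, we set
\[
s_i = \frac{\lambda_i}{2} -
\begin{cases}
1 & \text{if } i = u_k, \\
0 & \text{if } i = v_k, \\
\mu & \text{if } i \text{ is inner,}
\end{cases}
\qquad \qquad
m_i =
\begin{cases}
U & \text{if } i = u_k, \\
V & \text{if } i = v_k, \\
(UV)^\mu & \text{if } i \text{ is inner.}
\end{cases}
\]
Let $F_i \subset G$ be as in Section~\ref{sec:2.2}. For a set $S$ of vertices, write $F_S = \bigcap_{i \in S} F_i$ and $m_S = \prod_{i \in S} m_i$. Since $K$ is unknotted, $H_*(G) = \cR$.

\begin{lem}\label{lem:4.2}
If $S$ is independent, then $H_*(F_S) \to H_*(G) = \cR$ is injective, with image the principal ideal $(m_S)$.
\end{lem}
\begin{proof}
We may forget all components of $L$ outside $S$. This deletes at least one strand from each twist region, so all the fingers can be retracted. The remaining link is a connected sum, along $K$, of Hopf links and two-component unlinks. By the connected sum formula, it suffices to treat the case $S = \{i\}$.

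For the unlink, the homology of $\CFL$ is $\cR[U_i, V_i]/(U_iV_i + UV)$. The part with $A_i = -\mu$ is freely generated over $\cR$ by $U_i^\mu$. This becomes $(UV)^\mu$ upon setting $V_i = 1$.

For the positive Hopf link, the homology of $\CFL$ is generated by classes $g_+$ and $g_-$ with $A_i(g_\pm) = \pm\frac{1}{2}$, subject to the relations
\[
U_i g_+ = V g_-, \qquad U g_+ = V_i g_-.
\]
Here $s_i = -\frac{1}{2}$, and the part with $A_i = -\frac{1}{2}$ is freely generated over $\cR$ by $g_-$. Upon setting $V_i = 1$, the homology is generated by $g_+$, and $g_- = Ug_+$. The negative Hopf link is obtained by reversing $K$, which interchanges $U$ and $V$. Again $s_i = -\frac{1}{2}$, so in this case the image is $(V)$.
\end{proof}

The clasps enter through the next lemma.

\begin{lem}\label{lem:4.3}
If $ij$ is an edge of $\Gamma$, then every element of the monomial basis of $G$ lies in $F_i$ or in $F_j$.
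\end{lem}
\begin{proof}
Let $d_i$ be the number of times the other components pass through $D_i$. Each twist region involving $L_i$ contributes $c$ positive intersections, and $K$ contributes at most one intersection. Hence $d_i \leq \lambda_i + 2$.

The sublink $L_i \cup L_j$ is a $(2, 2c)$ torus link with oppositely oriented strands. It bounds an annulus $\Sigma$ which coincides with $D_i \cup D_j$ outside the ball associated to the edge $ij$. The other components meet $\Sigma$ in $d_i + d_j - 2c$ points. Every component of $K \cup L$ has non-zero linking number with some other component, so \eqref{eq:norm} applies. It shows that every generator satisfies
\[
A_i + A_j \leq \frac{d_i + d_j}{2} - c + 1 \leq \frac{\lambda_i + \lambda_j}{2} - 2\mu + 1 \leq s_i + s_j + 1.
\]
No variable of $G$ raises an Alexander grading, so the same bound holds on the monomial basis. But a basis element lying in neither $F_i$ nor $F_j$ has $A_i + A_j \geq s_i + s_j + 2$.
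\end{proof}

\subsection{The Floer Complex}\label{sec:4.2}
We now compute $\fA = \fA(K \cup L, s)$ by inclusion-exclusion. The argument is in the spirit of cellular resolutions of monomial ideals \cite{BS}.

\begin{proof}[Proof of Proposition~\ref{prop:4.1}]
Let $O$ be the set of outer vertices. For a set $\sigma$ of inner vertices, define
\[
B_\sigma = F_O \Big/ \sum_{i \in \sigma} (F_O \cap F_i).
\]
This has a basis consisting of those monomial basis elements of $F_O$ which lie in no $F_i$ with $i \in \sigma$. The quotient maps give a sequence of complexes
\begin{equation}\label{eq:cech}
0 \to \fA \to B_\emptyset \to \bigoplus_{|\sigma| = 1} B_\sigma \to \bigoplus_{|\sigma| = 2} B_\sigma \to \cdots.
\end{equation}
This is exact. Indeed, as a sequence of vector spaces it splits over the monomial basis, and each basis element outside $\fA$ contributes the augmented cochain complex of a simplex.

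By Lemma~\ref{lem:4.3}, $B_\sigma = 0$ unless $\sigma$ is independent. For independent $\sigma$, let $O(\sigma)$ be the set of outer vertices which are joined to no element of $\sigma$. Then
\[
m_{O(\sigma)} = U^{\alpha(\sigma)}V^{\beta(\sigma)},
\]
where we put $\alpha(\emptyset) = \beta(\emptyset) = \mu$. Lemma~\ref{lem:4.3} also shows that a basis element lying in no $F_i$ with $i \in \sigma$ automatically lies in $F_j$ for all $j \in O \setminus O(\sigma)$. We may therefore replace $O$ by $O(\sigma)$ in the definition of $B_\sigma$. Splitting over the monomial basis once more, we obtain a resolution
\[
\cdots \to \bigoplus_{\tau \subset \sigma, \, |\tau| = 2} F_{O(\sigma) \cup \tau} \to \bigoplus_{\tau \subset \sigma, \, |\tau| = 1} F_{O(\sigma) \cup \tau} \to F_{O(\sigma)} \to B_\sigma \to 0.
\]
These resolutions are compatible with the maps in \eqref{eq:cech}, since enlarging $\sigma$ shrinks $O(\sigma)$. Hence $\fA$ is quasi-isomorphic to the total complex
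\[
\bigoplus_{\tau \subset \sigma} F_{O(\sigma) \cup \tau}.
\]
Here $\sigma$ runs over the simplices of $X$ and the empty set, and both gradings on the $(\tau, \sigma)$ summand are raised by $|\tau| - |\sigma|$. The differential consists of the internal differentials, together with the inclusions which remove a vertex from $\tau$ or add a vertex to $\sigma$.

Each set $O(\sigma) \cup \tau$ is independent. By Lemma~\ref{lem:4.2}, the $(\tau, \sigma)$ summand is homotopy equivalent to a single copy of $\cR$. Its generator $e_{\tau, \sigma}$ corresponds to the monomial $U^aV^b$, where
\[
a = \alpha(\sigma) + \mu|\tau|, \qquad b = \beta(\sigma) + \mu|\tau|.
\]
Applying the homological perturbation lemma, we obtain a free complex $C$ on the $e_{\tau, \sigma}$ which is quasi-isomorphic to $\fA$. Its differential has the form $d_1 + d_2 + \cdots$. The map $d_k$ sends $e_{\tau, \sigma}$ to a combination of the $e_{\tau', \sigma'}$ with
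\[
\tau' \subset \tau, \qquad \sigma' \supset \sigma, \qquad |\tau \setminus \tau'| + |\sigma' \setminus \sigma| = k.
\]
In particular, $k \leq |\sigma'| \leq \dim X + 1$. The bigrading forces any non-zero coefficient of $d_k$ to be
\begin{equation}\label{eq:coeff}
U^{a - a' - (k-1)/2} \, V^{b - b' - (k-1)/2},
\end{equation}
where $(a', b')$ is the pair associated to $e_{\tau', \sigma'}$. The map $d_1$ is induced by the inclusions, so by Lemma~\ref{lem:4.2} all of its possible coefficients are non-zero.

Call $e_{\tau, \sigma}$ \emph{near} if $\tau = \emptyset$ and $\sigma \neq \emptyset$, and \emph{far} otherwise. The near generators span a subcomplex. They have $a, b \leq M$, whereas the far generators have $a, b \geq \mu$. Since $\mu > M + \dim X$, every arrow from a far generator to a near generator is divisible by $UV$. Thus the near generators span a direct summand of $\overline{C}$.

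On the near generators, $d_1$ is precisely the differential of $C(X)^*$. It remains to show that for $k \geq 2$, the arrows of $d_k$ between near generators vanish modulo $UV$. For such an arrow we have $k \leq \dim X$, so $0 < (k-1)/2 < \frac{1}{2}\dim X$. As $X$ is sparse, neither $a - a'$ nor $b - b'$ can equal $(k-1)/2$. Hence both exponents in \eqref{eq:coeff} are positive, as desired.
\end{proof}


\section{Knots in the Three-Sphere}\label{sec:5}

The complex $\fA(K \cup L, s)$ is a knot Floer complex, but of a knot in a large surgery on $L$. We now show that its torsion summands can be moved into $S^3$. Nothing in this section depends on the particular link constructed above.

\begin{prop}\label{prop:5.1}
Let $K \cup L$ be any oriented link, and let $C$ be a finitely generated free $\cR$-complex quasi-isomorphic to $\fA(K \cup L, s)$. Then every torsion summand $E$ of $\overline{C}$ is a direct summand of $\CFKbar(K')$ for some knot $K' \subset S^3$.
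\end{prop}

\subsection{Construction of the Knot}\label{sec:5.1}
For each component $L_i$, let $M_i$ be a small meridian with $\lk(L_i, M_i) = 1$. Fix an odd integer $n > 0$. For each $i$, push a finger of $K$ alongside $M_i$ so that the two strands run in opposite directions, and twist them so as to create $2n$ negative crossings. We continue to call the resulting component $K$. Then $\lk(K, M_i) = -n$, and deleting $M_i$ undoes the corresponding twisting. In particular, the sublink $K \cup L$ is unchanged.

Give each $L_i$ a large framing $N$, and give each $M_i$ framing zero. Let $J$ be the union of the $L_i$ and the $M_i$. Each $0$-framed meridian cancels the component it encircles, so surgery on $J$ yields $S^3$. We define $K'$ to be the image of $K$.

We apply Theorem~\ref{thm:2.6}, using the base vector whose $L_i$-coordinate is $s_i - \frac{1}{2}$ and whose $M_i$-coordinate is zero. (This is permitted because $n$ is odd.) Write $\xi = (\zeta, \eta)$, where $\zeta$ and $\eta$ consist of the entries for the $L_i$ and the $M_i$, respectively. Let $\eta^* = (\frac{1}{2}, \ldots, \frac{1}{2})$ and $\xi^* = (0, \eta^*)$. Then
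\[
\fA_{\xi^*} = \fA(K \cup L, s).
\]
We shift the bigrading of $\XX$ so that it is the usual one on this factor. Define
\[
\XX_{\mathrm{sub}} = \prod_{\zeta} \fA_{(\zeta, \eta^*)}, \qquad \qquad \XX_{\mathrm{quot}} = \bigoplus_{\eta_i \in \{0, \frac{1}{2}, 1\}} \fA_{(0, \eta)}.
\]
By part (1) of Theorem~\ref{thm:2.6}, the first is a subcomplex of $\XX$ and the second is a quotient complex. Moreover, the composition $\XX_{\mathrm{sub}} \to \XX \to \XX_{\mathrm{quot}}$ factors as
\begin{equation}\label{eq:factor}
\XX_{\mathrm{sub}} \twoheadrightarrow \fA_{\xi^*} \hookrightarrow \XX_{\mathrm{quot}}.
\end{equation}
We study these two maps in turn. The first is handled by the usual truncation argument for large surgeries, as in \cite{MO}.

\begin{lem}\label{lem:5.3}
For $N$ sufficiently large, the projection $\XX_{\mathrm{sub}} \to \fA_{\xi^*}$ is a quasi-isomorphism. The bound on $N$ does not depend on $n$.
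\end{lem}
\begin{proof}
The factor $\fA_{(\zeta, \eta^*)}$ is the complex of a sublink of $K \cup L$ in Alexander grading $s + \Lambda_L \zeta$, where $\Lambda_L$ is the linking matrix of $L$. Let $\kappa(\zeta)$ be the integer vector obtained by rounding each entry of $\zeta$ away from zero. The differential does not decrease any $|\kappa_i|$. Hence $\sum_i |\kappa_i|$ defines a complete filtration on the kernel of the projection. Its graded pieces are sums of finite blocks, one for each $\kappa \neq 0$. It suffices to show that each block is acyclic.

Choose $i$ with $|\kappa_i|$ maximal, and suppose that $\kappa_i > 0$. The block is the cone of a map from its part with $\zeta_i = \kappa_i$ to its part with $\zeta_i = \kappa_i - \frac{1}{2}$. After filtering by the remaining entries of $\zeta$, this map is a sum of forgetting maps $\phi_i^+$. On their domains,
\[
(s + \Lambda_L\zeta)_i \geq s_i + \Big( N - \sum_{j \neq i} |\lk(L_i, L_j)| \Big) \kappa_i.
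\]
For large $N$, this exceeds the Alexander gradings of the generators of every sublink of $K \cup L$. Thus each $\phi_i^+$ is a quasi-isomorphism. The case $\kappa_i < 0$ is the same, using $\phi_i^-$.
\end{proof}

\subsection{Grading Estimates}\label{sec:5.2}
We next show that the other factors of $\XX_{\mathrm{quot}}$ move into very low gradings as $n$ grows. We begin with a standard consequence of the skein sequence; compare the treatment of twist families in \cite{HeW}. By an \emph{antiparallel twist region}, we mean a row of full twists in two oppositely oriented strands.

\begin{lem}\label{lem:5.4}
Fix an oriented link diagram with several antiparallel twist regions. As the numbers of full twists vary, the Maslov gradings in which $\HFLhat$ is non-zero remain in a bounded interval.
\end{lem}
\begin{proof}
We use induction on the number of regions. Consider a crossing in one of them. Changing it removes a full twist. Its oriented resolution does not depend on the number of twists in the region, since the remaining crossings there can be removed by Reidemeister I moves. By induction, the third term of \eqref{eq:skein} is supported in a fixed interval. Outside a slightly larger interval, removing a full twist therefore has no effect on $\HFLhat$. We may thus remove all the twists in the region and apply the inductive hypothesis again.
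\end{proof}

\begin{lem}\label{lem:5.5}
There is a constant $B$, independent of $n$, with the following property. If $\fA_\xi$ is a factor of $\XX_{\mathrm{quot}}$ with $\xi \neq \xi^*$, then in the bigrading of $\XX$, its homology is supported in $\gr_w \leq B - n$ or is supported in $\gr_z \leq B - n$.
\end{lem}
\begin{proof}
Let $\xi = (0, \eta)$, and let $I_0$ and $I_1$ be the sets of indices with $\eta_i = 0$ and $\eta_i = 1$. Their union $I$ is non-empty. The factor $\fA_\xi$ is an Alexander-graded piece of $\CFL$ for the link consisting of $K \cup L$ and the $M_i$ with $i \in I$. Since $\zeta = 0$ and $M_i$ has framing zero, the Alexander grading of each such $M_i$ is zero on $\fA_\xi$.

Let $o$ be the orientation obtained by reversing $M_i$ for $i \in I_0$. We pass from $\xi$ to $\xi^*$ by applying $\phi^-$ for each $i \in I_0$ and $\phi^+$ for each $i \in I_1$. These maps preserve $\gr_o$ and $\gr_{\bar{o}}$, and each has degree $(-1,-1)$ in $\XX$. Hence the bigrading of $\XX$ on $\fA_\xi$ is
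\[
(\gr_w, \gr_z) = (\gr_o + |I|, \ \gr_{\bar{o}} + |I|).
\]

Now let $o_0$ be the given orientation, and let $o_1$ be the orientation in which $K$ and all of the $M_i$ are reversed. For these two orientations, the twist regions between $K$ and the $M_i$ are antiparallel. No variable has positive degree, so Lemma~\ref{lem:5.4} shows that $\gr_{o_0}$ and $\gr_{o_1}$ are bounded above on $\fA_\xi$, independently of $n$.

The orientation $o$ differs from $o_0$ on the $M_i$ with $i \in I_0$. With respect to $o$, each of these has total linking number $n - 1$. Similarly, $\bar{o}$ differs from $o_1$ on the $M_i$ with $i \in I_1$, and with respect to $\bar{o}$ each of these has total linking number $n + 1$. The $M_i$ do not link one another, so repeated use of \eqref{eq:reverse} gives
\[
\gr_o = \gr_{o_0} - (n-1)|I_0|, \qquad \gr_{\bar{o}} = \gr_{o_1} - (n+1)|I_1|
\]
on $\fA_\xi$. At least one of $I_0$ and $I_1$ is non-empty, which proves the lemma.
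\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:5.1}]
After shifting the grading of $E$, choose chain maps $\iota \colon E \to \overline{C}$ and $\overline{C} \to E$ whose composition is homotopic to the identity. We view the second as a map of $\cR$-complexes $\pi \colon C \to E$, and hence as a morphism $\fA_{\xi^*} \to E$ in $D(\cR)$. Fix $N$ as in Lemma~\ref{lem:5.3}.

The obstruction to extending $\pi$ over $\XX_{\mathrm{quot}}$ is a morphism of degree $(-1,-1)$ from $\XX_{\mathrm{quot}}/\fA_{\xi^*}$ to $E$. This quotient is a finite iterated extension of the complexes $\fA_\xi$ of Lemma~\ref{lem:5.5}. For $n$ large, Lemma~\ref{lem:2.2} shows that none of these admits a non-zero morphism to $E$ of that degree. Hence $\pi$ extends to a morphism $\XX_{\mathrm{quot}} \to E$.

We now have morphisms in $D(\cR)$:
\[
C \cong \fA_{\xi^*} \cong \XX_{\mathrm{sub}} \longrightarrow \XX \longrightarrow \XX_{\mathrm{quot}} \longrightarrow E.
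\]
By \eqref{eq:factor}, their composition is $\pi$. Since $\XX \cong \CFK(K')$, and both $C$ and $\CFK(K')$ are finitely generated and free, we obtain chain maps
\[
f \colon C \to \CFK(K'), \qquad \pi' \colon \CFK(K') \to E
\]
with $\pi' f \simeq \pi$. Reducing modulo $UV$ and precomposing with $\iota$ gives maps $E \to \CFKbar(K') \to E$ whose composition is homotopic to the identity. Both complexes are reduced, so $E$ is a direct summand.
\end{proof}


\section{Examples and Applications}\label{sec:6}

We now deduce the results of Section~\ref{sec:1.1}, starting with the general realization theorem.

\begin{proof}[Proof of Theorem~\ref{thm:1.4}]
Let $E$ be a torsion summand of $\overline{C(X)}$. Then $E^*$ is a torsion summand of $\overline{C(X)^*}$. By Propositions~\ref{prop:4.1} and \ref{prop:5.1}, it is a direct summand of $\CFKbar(K')$ for some $K' \subset S^3$. We take $K$ to be the mirror of $K'$.
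\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.3}]
Apply Theorem~\ref{thm:1.4} to the weighted cell complex of Lemma~\ref{lem:3.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
If $\min(a,b) \geq 2$ or $T$ is the identity, apply Theorem~\ref{thm:1.4} to Example~\ref{examp:3.3}.

Conversely, suppose that $E(\rho(1,b), T)$ is a direct summand of $\CFKbar(K)$; the case $b = 1$ is symmetric. Extend the generators in \eqref{eq:rect} by a basis of a complementary summand, and lift the result to a homogeneous basis of $\CFK(K)$. Consider the coefficient of $UV^b y_i$ in $\partial^2 z_j$. In any factorization of $UV^b$ into two non-constant monomials, one factor is a power of $V$. Thus every contribution begins with a vertical arrow out of $z_j$ or ends with a vertical arrow into $y_i$. All such arrows appear in \eqref{eq:rect}. Those of the first kind contribute $T_{ij}$, and those of the second kind contribute $\delta_{ij}$. Since $\partial^2 = 0$, the matrix $T$ is the identity.
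\end{proof}

For the corollary, we recall two results. First, a reduced, finitely generated, free $\Rbar$-complex is a direct sum of complexes associated to paths and complexes $E(\gamma, T)$, where $\gamma$ is not a multiple cover of a shorter loop and $T$ is indecomposable. The summands are unique, with $T$ determined up to conjugation once the traversal of $\gamma$ is fixed \cite{KWZ}, \cite{Pop}. Second, for a knot in $S^3$, each summand $E(\gamma, T)$ gives a closed component of the immersed curve invariant of the exterior, carrying the local system $T$ (or its inverse or transpose, depending on conventions) \cite{HRW2}, \cite{KWZ}.

\begin{proof}[Proof of Corollary~\ref{cor:1.2}]
The first assertion follows from Theorem~\ref{thm:1.1} with $a = b = 2$. For the second, let $K$ be a knot realizing $E(\rho(2,2), T)$, where
\[
T = \begin{pmatrix} 1 & 1 & 0 \\ 0 & 1 & 1 \\ 0 & 0 & 1 \end{pmatrix}.
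\]
Suppose that $\CFKbar(K)$ had a homogeneous basis in which each element meets at most one horizontal arrow and at most one vertical arrow. The arrows would then form a disjoint union of paths and cycles. A cycle which covers $\rho(2,2)$ exactly $m$ times is isomorphic to $E(\rho(2,2), P_m)$, where $P_m$ is the cyclic permutation matrix of size $m$. By uniqueness of the decomposition, $T$ would be a direct summand of some $P_m$.

However, $P_m$ corresponds to the module $\ff[t]/(t^m - 1)$. If $2^e$ is the largest power of two dividing $m$, then the $(t-1)$-primary part of this module is a single Jordan block of size $2^e$. Since three is not a power of two, we have a contradiction.

Likewise, the invariant of a manifold of loop type consists of possibly multiply covered curves with trivial local systems \cite{HRW1}. Every indecomposable local system on a primitive component is then a summand of some $P_m$. The exterior of $K$ has a figure-eight component carrying $T$, so it is not of loop type.
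\end{proof}

\end{document}
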